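\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[capitalise, nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\U}{\widehat{\mathcal{U}}}
\newcommand{\G}{\widehat{\mathcal{GL}}}
\DeclareMathOperator{\ind}{ind}

\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=cyan}

\begin{document}
\title[K-stability of $C(X)$-algebras]{A short proof that K-stability passes from the fibers to a $C(X)$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seth and Vaidyanathan proved that a continuous $C(X)$-algebra with K-stable fibers is K-stable when $X$ is a finite dimensional compact metric space. We give a short, elementary proof, which treats K-stability as an extension problem for maps on cubes and patches local solutions with a Urysohn function. The continuity of the algebra is not needed.
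\end{abstract}
\maketitle
\parindent 0pt
\parskip 5pt

A C*-algebra is $K$-stable if the homotopy groups of its unitary group do not change on passing to matrix algebras. Rieffel \cite{rieffel} found this behaviour in the irrational rotation algebras, and Thomsen \cite{thomsen} named it and developed the theory without assuming a unit. Examples include all $\mathcal{Z}$-stable C*-algebras \cite{jiang, hua} and all unital, simple, pure C*-algebras whose quasitraces are traces \cite{evington_et_al}.

Seth and Vaidyanathan \cite{sv} showed that a continuous $C(X)$-algebra inherits $K$-stability from its fibers if $X$ is compact, metrizable and of finite covering dimension. They later obtained a rational analogue \cite{sv_rational}. Our purpose is to give a simpler proof of the theorem of \cite{sv}. The argument yields a little more, since it applies to every $C(X)$-algebra, continuous or not.

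\begin{mainthm}\label{thm:main}
Suppose that $X$ is a compact metric space of finite covering dimension or, more generally, a compact Hausdorff space of finite small inductive dimension. Then every $C(X)$-algebra with $K$-stable fibers is $K$-stable.
\end{mainthm}

From \cite{sv} we take the plan of inducting on dimension and patching along boundaries. There the plan is carried out in the quasi-unitary groups of quotients of the algebra, with separate arguments for injectivity, for surjectivity, and for dimension zero. These rely on fibrations, pullbacks, perturbation of approximate quasi-unitaries, continuity of tensor products of fields, and a deformation retraction obtained from the theory of absolute neighbourhood retracts.

We use none of these tools. Instead, we express $K$-stability as a single extension problem for maps from a cube into the vector space $M_m(A)$. The boundary conditions are linear, and the one remaining condition, quasi-invertibility, is open and can be tested in the fibers. The straight line between two local solutions is then a problem of the same kind on a cube with one more coordinate. We solve that problem over the overlap by induction, and substitute a function on $X$ for the extra coordinate. This is \cref{lem:patch}, and it is the only patching we need.

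The topological ideas involved are old. The extension problem is a form of the compression criterion \cite[Section 4.1]{hatcher}, and using a Urysohn function as a homotopy parameter is familiar from Borsuk's homotopy extension theorem. The principle that an open condition can be met globally when its pointwise solution spaces are weakly contractible underlies Uspenskij's selection theorem \cite{uspenskij} and Weiss's lemma on microfibrations \cite[Lemma 2.2]{weiss}, though we use neither result.

\section{Preliminaries}

\subsection{Nonstable $K$-theory}

Let $B$ be a C*-algebra, and let $B^+$ be obtained from it by adjoining a new unit. Following \cite{thomsen}, call $a\in B$ \emph{quasi-invertible} if $1-a$ is invertible in $B^+$, and \emph{quasi-unitary} if $1-a$ is unitary. Such elements form topological groups $\G(B)$ and $\U(B)$ under the operation $a\cdot b = a+b-ab$. We identify $M_{m-1}(B)$ with the upper left corner of $M_m(B)$.

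\begin{defn}
The algebra $B$ is \emph{$K$-stable} if the inclusion $\U(M_{m-1}(B))\subset \U(M_m(B))$ induces a bijection on $\pi_j$ for all $j\geq 0$ and $m\geq 2$.
\end{defn}

Put $G_m(B) := \G(M_m(B))$, and note that $G_m(B)\cap M_{m-1}(B) = G_{m-1}(B)$. By polar decomposition, $\U(M_m(B))$ is a deformation retract of $G_m(B)$, and base points are immaterial in a topological group. So $B$ is $K$-stable exactly when all the inclusions $G_{m-1}(B)\subset G_m(B)$ are weak homotopy equivalences.

Let $I = [0,1]$. For $n\geq 1$, let $T_n := \{1\}\times I^{n-1}$ be the top face of $I^n$, and let $J_n$ be the union of the other $2n-1$ closed faces. Then
\begin{equation}\label{eqn:faces}
T_{n+1} = T_n\times I \quad\text{and}\quad J_{n+1} = (J_n\times I)\cup (I^n\times\{0,1\}).
\end{equation}

\begin{defn}
Fix $m\geq 2$. An \emph{$n$-cube} in $B$ is a continuous map $f : I^n\to M_m(B)$ such that $f(T_n)\subset M_{m-1}(B)$. It is \emph{admissible} if $f(J_n)\subset G_m(B)$. A \emph{filling} of $f$ is an $n$-cube $g$ such that $g=f$ on $J_n$ and $g(I^n)\subset G_m(B)$.
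\end{defn}

\begin{lem}\label{lem:criterion}
The inclusion $G_{m-1}(B)\subset G_m(B)$ is a weak homotopy equivalence if and only if, for every $n\geq 1$, every admissible $n$-cube in $B$ has a filling.
\end{lem}
\begin{proof}
By the compression criterion \cite[Section 4.1]{hatcher}, the inclusion is a weak homotopy equivalence if and only if, for every $n\geq 1$, every map of pairs
\[
u : (D^{n-1},\partial D^{n-1})\to (G_m(B),G_{m-1}(B))
\]
is homotopic rel $\partial D^{n-1}$ to a map into $G_{m-1}(B)$. Here $D^{n-1}$ is the closed disc, and $\partial D^0 = \emptyset$.

Suppose this holds, and let $f$ be an admissible $n$-cube. Identify $I^n$ with the ball $D^n$ so that $J_n$ and $T_n$ become the lower and upper hemispheres. Then $f|_{J_n}$ is a map $u$ as above. A homotopy rel boundary from $u$ into $G_{m-1}(B)$, run along the vertical chords of the ball, is a filling of $f$.

Conversely, given $u$, identify $D^{n-1}$ with $I^{n-1}$, and let $u'(s)$ be $u(s)$ with its last row and column replaced by zeros. Since $u' = u$ on $\partial I^{n-1}$, the map $(t,s)\mapsto (1-t)u(s)+tu'(s)$ is an admissible $n$-cube. Any filling of it is the required homotopy.
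\end{proof}

\subsection{$C(X)$-algebras}

Let $X$ be compact and Hausdorff. A \emph{$C(X)$-algebra} is a C*-algebra $A$ together with a unital $\ast$-homomorphism from $C(X)$ into the center of its multiplier algebra \cite{kasparov}. The \emph{fiber} $A(x)$ is the quotient of $A$ by the closed ideal generated by the products $\varphi a$ with $a\in A$, $\varphi\in C(X)$ and $\varphi(x)=0$. The quotient map is written $\pi_x$, so $\pi_x(\varphi a) = \varphi(x)\pi_x(a)$ for all $\varphi\in C(X)$. We need one standard fact \cite[Lemma 2.1]{dadarlat}: for each $a\in A$,
\begin{equation}\label{eqn:norm}
x\mapsto \|\pi_x(a)\| \text{ is upper semicontinuous, and } \|a\| = \max_{x\in X}\|\pi_x(a)\|.
\end{equation}
The algebra is called \emph{continuous} if these functions are continuous, which we do not assume. The following consequences of \eqref{eqn:norm} are well known.

\begin{lem}\label{lem:fibers}
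Let $A$ be a $C(X)$-algebra.
\begin{enumerate}
\item An element $a\in A$ is quasi-invertible if and only if every $\pi_x(a)$ is.
\item If $K\subset A$ is compact, then $\{x\in X : \pi_x(K)\subset \G(A(x))\}$ is open.
\item There is a contractive linear map $\mu : C(X,A)\to A$, sending each constant function to its value, such that $\pi_x(\mu(F)) = \pi_x(F(x))$ for all $F\in C(X,A)$ and $x\in X$.
\end{enumerate}
\end{lem}
\begin{proof}
For an element $a$ of any C*-algebra, put
\[
\nu(a) := \max\{\|(a^{\ast}\cdot a)_+\|,\ \|(a\cdot a^{\ast})_+\|\},
\]
where $c_+$ is the positive part of $c$. Now $1-a$ is invertible exactly when the two positive elements $(1-a)^{\ast}(1-a) = 1-a^{\ast}\cdot a$ and $(1-a)(1-a)^{\ast} = 1-a\cdot a^{\ast}$ are, that is, when $\nu(a)<1$. By \eqref{eqn:norm}, $\nu(a) = \max_x \nu(\pi_x(a))$, which gives (1).

Since positive parts depend continuously on $a$, \eqref{eqn:norm} also shows that $(x,a)\mapsto \nu(\pi_x(a))$ is upper semicontinuous. The subset of $X\times K$ on which it is at least $1$ is therefore compact, and so has closed image in $X$. This gives (2).

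For (3), first let $F(x) = \sum_i \varphi_i(x)a_i$ be a finite sum, and set $\mu(F) := \sum_i \varphi_i a_i$. Then $\pi_x(\mu(F)) = \pi_x(F(x))$ for all $x$. By \eqref{eqn:norm}, $\mu(F)$ is well defined and $\|\mu(F)\|\leq \|F\|$. Such sums are dense in $C(X,A)$, so $\mu$ extends by continuity.
\end{proof}

\subsection{Notational Conventions}\label{subsec:conventions}

From now on, fix a $C(X)$-algebra $A$ and an integer $m\geq 2$. We apply \cref{lem:fibers} to $M_m(A)$, a $C(X)$-algebra with fibers $M_m(A(x))$ for which $\pi_x$ and $\mu$ act entry by entry.

Let $f$ be an $n$-cube in $A$, and let $Y\subset X$. We say that $f$ is \emph{admissible over $Y$} if $\pi_x\circ f$ is admissible for all $x\in Y$. A \emph{filling of $f$ over $Y$} is an $n$-cube $g$ in $A$ such that
\[
g = f \text{ on } J_n, \quad\text{and}\quad \pi_x(g(I^n))\subset G_m(A(x)) \text{ for all } x\in Y.
\]
The first condition is an equality in $M_m(A)$ and does not involve $Y$. By \cref{lem:fibers}(2), a filling over $Y$ is also a filling over some open set containing $Y$.

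Finally, $Y$ is \emph{good} if, for every $n\geq 1$, every $n$-cube that is admissible over $Y$ has a filling over $Y$. The empty set is good, as we may take $g=f$.

\section{Main Results}

Our aim is to show that $X$ is good. We begin with single points.

\begin{lem}\label{lem:point}
If $A(x)$ is $K$-stable, then $\{x\}$ is good.
\end{lem}
\begin{proof}
Let $f$ be an $n$-cube that is admissible over $\{x\}$. By \cref{lem:criterion}, $\pi_x\circ f$ has a filling $h$ in $A(x)$. Each matrix entry of $h-\pi_x\circ f$ lies in $C_0(I^n\setminus L,A(x))$, where $L = J_n\cup T_n$ for entries in the last row or column, and $L = J_n$ for the others. The $\ast$-homomorphism
\[
C_0(I^n\setminus L,A)\to C_0(I^n\setminus L,A(x))
\]
has dense range, so it is onto. Lifting each entry, we get an $n$-cube $k$ in $A$ that vanishes on $J_n$ and satisfies $\pi_x\circ k = h-\pi_x\circ f$. Then $f+k$ is a filling of $f$ over $\{x\}$.
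\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:patch}
Let $Y_0,Y_1\subset X$ be closed sets whose intersection is good. If an $n$-cube $f$ has a filling over $Y_0$ and a filling over $Y_1$, then it has a filling over $Y_0\cup Y_1$.
\end{lem}
\begin{proof}
Let $g_i$ be a filling of $f$ over $Y_i$. By \eqref{eqn:faces}, the map
\[
(s,t)\mapsto (1-t)g_0(s)+tg_1(s), \qquad (s,t)\in I^n\times I,
\]
is an $(n+1)$-cube. Each of its values on $J_{n+1}$ is a value of $g_0$ or of $g_1$, so it is admissible over $Y_0\cap Y_1$. Hence it has a filling $H$ over $Y_0\cap Y_1$, and $H$ is a filling over some open set $N\supset Y_0\cap Y_1$. Observe that
\[
H(s,0) = g_0(s), \qquad H(s,1) = g_1(s), \qquad H(s,t) = f(s) \text{ if } s\in J_n.
\]
The closed sets $Y_0\setminus N$ and $Y_1\setminus N$ are disjoint, so there is a continuous function $\lambda : X\to I$ equal to $0$ on the first and $1$ on the second. Using \cref{lem:fibers}(3), define
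\[
g(s) := \mu\big(x\mapsto H(s,\lambda(x))\big), \qquad s\in I^n.
\]
The map $g$ is continuous because $H$ is uniformly continuous and $\mu$ is bounded. If $s\in T_n$, the function inside $\mu$ takes values in $M_{m-1}(A)$, so $g(s)\in M_{m-1}(A)$. If $s\in J_n$, that function is constantly $f(s)$, so $g(s) = f(s)$. Finally, for all $s\in I^n$,
\[
\pi_x(g(s)) = \pi_x\big(H(s,\lambda(x))\big).
\]
For $x\in N$, this is quasi-invertible by the choice of $N$. For $x\in Y_i\setminus N$, it equals $\pi_x(g_i(s))$, which is also quasi-invertible. Thus $g$ is a filling of $f$ over $Y_0\cup Y_1$.
\end{proof}

\begin{rem}\label{rem:dimension}
The small inductive dimension of a regular space is defined as follows: $\ind Y = -1$ if $Y$ is empty, and for $d\geq 0$, $\ind Y\leq d$ if every point of $Y$ has arbitrarily small open neighbourhoods $U$ with $\ind(\overline{U}\setminus U)\leq d-1$. It does not increase on passing to a subspace \cite[Theorem 1.1.2]{engelking}, and it equals the covering dimension for compact metric spaces \cite[Theorem 1.7.7]{engelking}. Under either hypothesis of \cref{thm:main}, therefore, $\ind X<\infty$.
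\end{rem}

\begin{proof}[Proof of \cref{thm:main}]
Let $A$ be a $C(X)$-algebra with $K$-stable fibers, and fix $m\geq 2$. We show by induction on $d$ that every closed set $Y\subset X$ with $\ind Y\leq d$ is good. For $d=-1$, $Y$ is empty and there is nothing to prove.

Let $d\geq 0$, and let $f$ be a cube that is admissible over $Y$. By \cref{lem:point}, $f$ has a filling over each point of $Y$, and hence over a neighbourhood of that point. Since $Y$ is compact and $\ind Y\leq d$, we may cover $Y$ by relatively open sets $U_1,\ldots,U_r$ such that $f$ has a filling over each $\overline{U_k}$, and $\ind(\overline{U_k}\setminus U_k)\leq d-1$.

Put $Z_0 := \emptyset$ and $Z_k := \overline{U_1}\cup\cdots\cup\overline{U_k}$, and suppose that $f$ has a filling over $Z_{k-1}$, as it does when $k=1$. Then it has a filling over each of the closed sets $Z_{k-1}\setminus U_k$ and $\overline{U_k}$, whose union is $Z_k$. Their intersection is a closed subset of $\overline{U_k}\setminus U_k$, so it is good by the induction hypothesis. By \cref{lem:patch}, $f$ has a filling over $Z_k$. After $r$ steps, we have a filling over $Z_r = Y$. This completes the induction.

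In particular, $X$ is good. So every admissible cube in $A$ has a filling over $X$, and by \cref{lem:fibers}(1) this takes its values in $G_m(A)$. By \cref{lem:criterion}, the inclusion $G_{m-1}(A)\subset G_m(A)$ is a weak homotopy equivalence. As $m$ was arbitrary, $A$ is $K$-stable.
\end{proof}

\end{document}
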